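# Radiative instability of dark-bright soliton bound states away from the integrable limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear stability of anti-symmetric dark-bright soliton pairs in homogeneous two-component Bose-Einstein condensates is examined analytically. Numerical studies have found these pairs to be stable in a window of interaction strengths bounded by two pitchfork bifurcations. It is proved here that, on the infinite line, no such window exists near the Manakov (integrable) limit. The internal vibration of the pair has negative energy and grows by emitting sound, at a rate that is obtained explicitly. For every sufficiently small nonzero deviation from the Manakov couplings, the pair is unstable at all but finitely many chemical potentials in a given compact range. At the chemical potential $\mu=2/3$ of the earlier computations, the vibration escapes the instability only on a single curve in the plane of couplings. The instability persists for almost all parameters at finite deviations, as long as the vibration can be continued as a simple mode.

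## 1. Introduction

Dark-bright (DB) solitons are among the basic excitations of repulsive two-component Bose-Einstein condensates [1,2]. Two of them can bind when their bright parts are out of phase. Such "solitonic gluons" were observed in optics [3] and later studied in atomic gases [4]. At the integrable Manakov limit they are known in closed form [5].

Away from this limit their stability has been investigated numerically. Katsimiga, Stockhofe, Kevrekidis and Schmelcher [6,7] fixed the intra-species coefficient $g_{22}=0.95$ and the chemical potential $\mu=2/3$. They reported stability for inter-species coefficients $0.81<g_{12}<1.18$, with a symmetry-breaking bifurcation at each end. A subsequent study [8] found stability for $g_{12}=1$ and $g_{22}<1$. Recent rigorous work on the nonintegrable system concerns single solitary waves [9,10].

The spectra of [6–8] contain a negative-energy mode, the vibration of the two solitons against each other, whose frequency lies inside the phonon continuum. Such an embedded eigenvalue is known to become unstable if a Fermi golden rule coefficient does not vanish [11,12]. The closest application is that of Pelinovsky and Yang [13] to multi-hump *bright* solitons near the focusing Manakov limit; see also [14]. Related resonances destabilize dark solitons in lattices [15] and external potentials [16]. For DB pairs the coefficient has, to our knowledge, not been determined. The difficulty is that it involves the deformation of the pair under the perturbation, which is not known explicitly.

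In the present work we eliminate this deformation by means of an exact identity, evaluate the coefficient, and prove that it is nonzero. The stability window is thereby replaced by a weak oscillatory instability whose exceptional set can be described.

Sec. 2 introduces the model, the exact modes of the Manakov pair and the spectral method. Sec. 3 states and derives the results, and Sec. 4 discusses their scope. Two calculations are deferred to the appendices.

## 2. Setup and prior background

### 2.1 Model and theoretical considerations

We consider the dimensionless Gross-Pitaevskii system of [7] on the whole line,

$$i\partial_t\psi_j=-\tfrac12\psi_j''+\Big(\sum_l g_{jl}|\psi_l|^2-\mu_j\Big)\psi_j,\qquad j=1,2,\tag{1}$$

with $g_{11}=\mu_1=1$, $g_{21}=g_{12}$ and $\mu_2=\mu$. The deviation from integrability is

$$\epsilon=(\epsilon_1,\epsilon_2)=(g_{12}-1,\;g_{22}-1).$$

An anti-symmetric pair is a real stationary state $(u_1,u_2)=(u,v)$ that tends to $(1,0)$ at infinity, with $u$ even and $v$ odd. Functions with even dark and odd bright components form the *symmetric class*.

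Perturbations $A_je^{-i\omega t}+B_j^*e^{i\omega^*t}$ obey the Bogolyubov-de Gennes (BdG) equations

$$-\Psi''+V\Psi=\Omega\Sigma\Psi,\qquad \Omega=2\omega,\tag{2}$$

where $\Psi=(A_1,A_2,B_1,B_2)$ and $\Sigma=\mathrm{diag}(1,1,-1,-1)$. The real symmetric matrix $V(x)$ is defined by

$$\tfrac12\tilde\Psi\cdot V\Psi=\sum_{j,l}g_{jl}\,(u_l^2\eta_j+\tilde n_jn_l)-\sum_j\mu_j\eta_j,\tag{3}$$

with $n_j=u_j(A_j+B_j)$ and $\eta_j=A_j\tilde A_j+B_j\tilde B_j$. We set $n=n_1+n_2$. The pair is *unstable* if (2) has a square-integrable solution with $\operatorname{Im}\omega>0$.

### 2.2 The bound pair and its modes at the Manakov limit

For $\frac12<\mu<1$ let $a^2=2(1-\mu)$ and $b=1-a^2$, with $a>0$. Write $C_1,S_1=\cosh x,\sinh x$ and $C_2,S_2=\cosh ax,\sinh ax$. At $\epsilon=0$ the pair is [5,8]

$$u=(S_1S_2-aC_1C_2)\,y,\qquad v=bS_1y,\qquad y^{-1}=W=C_1C_2-aS_1S_2 .\tag{4}$$

We will also use

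$$w=C_2y,\qquad s=bS_1C_2y,\qquad \gamma=\frac{b}{a}S_1S_2y,\qquad m=by\Big(\frac{C_1S_2}{a}-S_1C_2\Big).$$

With $\rho=u^2+v^2$, direct calculation gives

$$\begin{aligned}&y'=-sy,\qquad \gamma'=m+2s-\gamma s,\qquad m'=b\gamma-ms=s^2-a^2\gamma^2=v^2,\\&s'=b+2a^2\gamma-s^2=1-\rho=bw^2+a^2v^2/b,\qquad a^2m^2=b^2(1-y^2)-bm'.\end{aligned}\tag{5}$$

Let $H=-\partial_x^2+2(\rho-1)$, and write $Hf=E_ff$. Then $E_u=0$, $E_v=-a^2$ and $E_w=-1$, while

$$F_\kappa=e^{i\kappa x}(\kappa^2+i\kappa s-au)$$

has $E=\kappa^2$. The linearized stationary equations are governed by the operator

$$(Lp)_j=(H-E_{u_j})p_j+4u_j\sum_lu_lp_l.$$

The solutions of $Lp=0$ that decay at $+\infty$ form a two-dimensional space. Shifting the arguments $x$ and $ax$ in (4) independently produces other stationary states [8], and the two shift derivatives span this space. Both have parity opposite to the symmetric class, so $L$ is invertible on that class. The implicit function theorem, in $H^2$ with a small exponential weight, then gives a locally unique pair for small $\epsilon$. It depends analytically on $(\epsilon,\mu)$.

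The BdG modes at $\epsilon=0$ can be built from squared eigenfunction potentials [17]. Denote by $[f,h]=[h,f]$ the following antiderivatives of $fh$:

$$\begin{aligned}&[u,v]=-bC_1y/a,\qquad [u,w]=-S_2y,\qquad [v,v]=m,\qquad [v,w]=-y,\\&[u,F_\kappa]=e^{i\kappa x}\big(a(m+s)-i\kappa u+ia/\kappa\big),\\&[v,F_\kappa]=by\,e^{i\kappa x}(C_1-i\kappa S_1),\qquad [w,F_\kappa]=y\,e^{i\kappa x}(aS_2-i\kappa C_2).\end{aligned}$$

They satisfy

$$(E_h-E_f)[f,h]=f'h-fh',\qquad \sum_ju_j[u_j,f]=f'-\lambda_ff,\tag{6}$$

with $\lambda_v=\lambda_w=0$ and $\lambda_{F_\kappa}=i(\kappa+1/\kappa)$. We write $\hat v$ for $v$ when the choice $[v,\hat v]=m+c$ is made, so that $\lambda_{\hat v}=-c$.

For any function $G$, the first relation in (6) gives

$$(H-E_g)\big(G[g,h]\big)=\big((H-E_h)G\big)[g,h]-2g\,(Gh)'.\tag{7}$$

Consequently, whenever $\lambda_f+\lambda_h=0$,

$$A_j=f\,[u_j,h],\qquad B_j=h\,[u_j,f]\tag{8}$$

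solves (2) with $\Omega=E_f-E_h$ and $n=(fh)'$. Three such solutions have $\Omega=b$.

* **The vibration $\Psi_0$**, given by $(f,h)=(v,w)$. It is localized, lies in the symmetric class, and has $\omega_0=\mu-\frac12$. By (5), $\Psi_0\cdot\Sigma\Psi_0=-b^2w^2/a^2$, whose integral over $x>0$ is $-b/a^2$.
* **The sound wave $\Phi_1$**, given by $(F_k,F_{-\ell})$ with $k>1$, $\ell=1/k$ and $k^2-\ell^2=b$. Its wavenumber $q=k-\ell$ obeys $q^2(q^2+4)=b^2$.
* **The bright wave $\Phi_2$**, given by $(F_\kappa,\hat v)$ with $\kappa^2=4\mu-3$ and $c=i(\kappa+1/\kappa)$. It propagates only for $\mu>\frac34$.

A propagating $\Phi_r$ is a single plane wave at either infinity, with squared amplitude

$$\begin{aligned}\mathcal N_1&=(k^2+\ell^2)(k^2+1)(\ell^2+1)(k^2+a^2)(\ell^2+a^2),\\ \mathcal N_2&=(\kappa^2+1)(\kappa^2+a^2)\big[b^2/a^2+(\kappa+1/\kappa)^2\big].\end{aligned}$$

### 2.3 Analytical methods

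We use an Evans function continued across the continuous spectrum [18]. Let $\Delta=2(g_{12}-\mu)$. The matrix $\Omega\Sigma-V(\infty)$ has eigenvalues

$$q_{1,3}^2=-2\pm\sqrt{4+\Omega^2},\qquad q_{2,4}^2=\pm\Omega-\Delta,$$

and eigenvectors $e_r$ with $e_r\cdot e_{r'}=\delta_{rr'}$. We choose $\operatorname{Im}q_r>0$ for $\Omega$ in the open first quadrant, and continue analytically across the positive axis at $\Omega\ne\Delta$. A channel is *open* if $q_r$ is real there. Channel 1 is always open, and channel 2 is open for $\Omega>\Delta$.

*Outgoing solutions* are the solutions on $x\ge x_1$ of

$$\Psi=\sum_r e_r\Big[d_re^{iq_rx}+\int_{x_1}^\infty\frac{e^{iq_r|x-x'|}}{2iq_r}\,e_r\cdot\big(V-V(\infty)\big)\Psi\,dx'\Big],$$

with constants $d_r$, extended to $x\ge0$ by (2). Since $V-V(\infty)$ decays exponentially, this equation is a contraction for large $x_1$ in a supremum norm that allows slow exponential growth. Its solutions form a four-dimensional space that is analytic in $\Omega$ and in the parameters. They decay when $\operatorname{Im}\Omega>0$. Near the real axis they differ by a decaying term from

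$$\Psi_\infty=\sum_{\rm open}\alpha_re_re^{iq_rx},$$

with analytic amplitudes $\alpha_r$.

Let $D(\Omega)$ be the determinant of the boundary map $\Psi\mapsto(A_1',A_2,B_1',B_2)(0)$ on this space. Its zeros are the modes in the symmetric class.

Equation (2) implies $(\operatorname{Im}\Psi^\dagger\Psi')'=-\operatorname{Im}\Omega\;\Psi^\dagger\Sigma\Psi$. Subtract the same identity for $\Psi_\infty$ and integrate. The two open channels occupy different components, so every mode near the real axis satisfies

$$-K\operatorname{Im}\Omega=\sum_{\rm open}\operatorname{Re}q_r\,\|\alpha_re_r\|^2,\qquad K=\int_0^\infty\big(\Psi^\dagger\Sigma\Psi-\Psi_\infty^\dagger\Sigma\Psi_\infty\big)dx.\tag{9}$$

In particular, a mode of real frequency is localized, and $K$ is then its Krein quantity.

A real zero $\Omega_*$ of $D$ is simple if and only if its mode $\Psi_*$ is unique up to a factor and has $K\neq0$. To see this, take $\Psi_*$ real and let $\Psi$ be any outgoing solution at a nearby $\Omega$. Then

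$$(\Psi_*\cdot\Psi'-\Psi_*'\cdot\Psi)(0)=(\Omega-\Omega_*)\int_0^\infty\Psi_*\cdot\Sigma\Psi\,dx .$$

The left side is a nonzero linear functional of the boundary data, and it annihilates the range of the boundary map at $\Omega_*$. When the kernel is one-dimensional, $D'(\Omega_*)$ is therefore a nonzero multiple of $K$.

## 3. Analytical results

Throughout, $\frac12<\mu<1$ and $\mu\neq\frac34$ at the Manakov limit. For each propagating wave $\Phi_r$, given by a pair $(f,h)$, define

$$R=W[v,f][w,h],\qquad Q=[v,f][v,h]+mR,$$

and the explicit integrals over the line

$$\begin{aligned}X_r&=\int\big\{(Q-mR)y'''+y(2mR-Q)s''+yRm'''+(fh)''my\big\}dx,\\ Y_r&=\int\big\{(Q-mR)(my)''+y(Q-2mR)m''\big\}dx.\end{aligned}\tag{10}$$

We will prove the following statements.

**(i) Growth rate.** For small $\epsilon$ the vibration continues as a mode whose frequency is analytic in $(\epsilon,\mu)$. It satisfies $\operatorname{Im}\omega\ge0$, and

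$$\operatorname{Im}\omega=\frac{a^2}{2b}\sum_{\rm open}\frac{|M_r|^2}{q_r\mathcal N_r}+O(|\epsilon|^3),\qquad M_r=\epsilon_1X_r+(\epsilon_2-2\epsilon_1)Y_r,\tag{11}$$

where $q_1=q$ and $q_2=\kappa$.

**(ii) All nearby couplings.** For each compact interval $I\subset(\frac12,1)\setminus\{\frac34\}$ there is $\epsilon_0>0$ with the following property. For every $0<|\epsilon|<\epsilon_0$, the pair is unstable at all but finitely many $\mu\in I$.

**(iii) One open channel.** Let $\mu=\frac23$, or let $\mu\in(\frac12,\frac34)$ lie outside a discrete set. Near $g_{12}=g_{22}=1$, the vibration frequency is real exactly on one analytic curve through that point. Off the curve the pair is unstable. In this neighborhood, each fixed $g_{22}\ne1$ admits at most two values of $g_{12}$ at which the pair can be stable.

**(iv) Two open channels.** Let $\mu=\frac78$, or let $\mu\in(\frac34,1)$ lie outside a discrete set. Then the pair is unstable for every sufficiently small $\epsilon\ne0$.

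**(v) Finite deviations.** Let $\mathcal U$ be a connected open set of parameters $(g_{12},g_{22},\mu)$ that has $\Delta>0$ and contains a Manakov point. Suppose that over $\mathcal U$ the pair continues with its stationary linearization invertible on the symmetric class. Suppose also that the vibration continues as a simple zero of $D$ with $\operatorname{Re}\Omega>0$ and $\Omega\ne\Delta$. Then the pair is unstable on $\mathcal U$ outside a closed set of measure zero. The same holds within the plane $\mu=\frac23$.

### 3.1 Growth rate of the vibration

We first check that $\Omega=b$ is a simple zero of $D$ at $\epsilon=0$. The solutions of (2) that decay at $+\infty$ form a space whose dimension is the number of closed channels. It is spanned by $\Psi_0$, by the solution (8) with $(f,h)=(F_{i\ell},F_{ik})$, and, if $\mu<\frac34$, by $\Phi_2$ with $\kappa=i\nu$, $\nu=\sqrt{3-4\mu}$.

As $x\to-\infty$ one has $F_{ip}\sim-(p-1)(p-a)e^{-px}$ and $m\to a-1/a$. Since $\nu<a<\ell<1<k$, the last two solutions grow there like $e^{(k+\ell)|x|}$ and $e^{\nu|x|}$. Thus $\Psi_0$ is the only localized mode, and it has $K=-b/a^2$.

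The zero is therefore simple and continues analytically together with its mode. By (9), $\operatorname{Im}\omega\geq0$.

Let a dot denote the term of first order in $\epsilon$. Then

$$(-\partial_x^2+V-b\Sigma)\dot\Psi=(\dot\Omega\Sigma-\dot V)\Psi_0 .$$

We multiply by a propagating $\Phi_r$ and integrate over the line. The term with $\dot\Omega$ vanishes, because $\Phi_r$ is a limit of bounded solutions with frequencies different from $b$. The boundary term vanishes at $+\infty$, where $\Phi_r$ and $\dot\Psi$ travel in the same direction. At $-\infty$ it has modulus $2q_r\mathcal N_r^{1/2}|\dot\alpha_r|$. Hence

$$|\dot\alpha_r|^2=\frac{|M_r|^2}{q_r^2\mathcal N_r},\qquad M_r:=\frac12\int\Phi_r\cdot\dot V\Psi_0\,dx.$$

Together with (9), this is the first formula in (11).

It remains to evaluate $M_r$. Untilded quantities now refer to $\Psi_0$, and tilded ones to $\Phi_r$. From (3),

$$M_r=\int\Big\{\sum_{j,l}\dot g_{jl}(u_l^2\eta_j+\tilde n_jn_l)+\sum_jU_j\dot u_j\Big\}dx,$$

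where

$$U_j=2u_j(\eta_1+\eta_2)+\tilde n(A_j+B_j)+n(\tilde A_j+\tilde B_j).$$

The deformation $\dot u$ solves $(L\dot u)_j=-2u_j\sum_l\dot g_{jl}u_l^2$. To eliminate it we solve $LZ=-2U$ exactly. The solution is suggested by the commuting squared eigenfunction flows of [17], and we verify it directly. Put $\Theta=[v,f][w,h]=yR$ and

$$\begin{aligned}Z_j&=[v,f]\big(h[u_j,w]+w[u_j,h]\big)+[w,h]\big(v[u_j,f]+f[u_j,v]\big),\\ \pi_j&=[w,h][u_j,f][u_j,v]+[v,f][u_j,w][u_j,h].\end{aligned}$$

Apply (7) twice to each of the four terms of $Z_j$. The resonance condition $E_f-E_h=E_v-E_w$ removes the undifferentiated terms and leaves

$$(H-E_{u_j})Z_j=-2\tilde n(A_j+B_j)-2n(\tilde A_j+\tilde B_j)-4u_j\Theta''.\tag{12}$$

The product rule gives $\pi_j'=u_jZ_j+\eta_j$. Moreover,

$$\sum_j[u_j,f][u_j,v]=fv-\lambda_f[v,f],\qquad\sum_j[u_j,w][u_j,h]=wh-\lambda_h[w,h].$$

In each identity the two sides vanish at infinity and, by (6), have the same derivative. Since $\lambda_f+\lambda_h=0$, it follows that $\pi_1+\pi_2=\Theta'$.

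Substituting $\Theta''=\sum_j(u_jZ_j+\eta_j)$ into (12) yields $LZ=-2U$. As $Z$ is bounded and $\dot u$ decays, $\int U\cdot\dot u=-\frac12\int Z\cdot L\dot u$. Therefore

$$M_r=\int\sum_{j,l}\dot g_{jl}\,(u_l^2\pi_j'+\tilde n_jn_l)\,dx .$$

The coefficient of $\epsilon_2-2\epsilon_1$ in this expression is $\int(v^2\pi_2'+\tilde n_2n_2)$. The remaining coefficient of $\epsilon_1$ is $\int(v^2\Theta''+\rho\pi_2'+\tilde nn_2+\tilde n_2n)$. We insert

$$n=-y'',\qquad \tilde n=(fh)',\qquad n_2=-(my)',\qquad\tilde n_2=(Q-mR)',\qquad\pi_2=y(2mR-Q)$$

and integrate by parts. This gives $Y_r$ and $X_r$ as in (10), and proves (i).

### 3.2 Evaluation of the emission amplitudes

For the bright wave, $R=-[v,F_\kappa]$, $Q=-cR$ and $fh=-R'$. For the sound wave, with $z=iq$ and $\zeta=i\ell b$,

$$\begin{aligned}R&=e^{zx}\big[a^2m+(1+a^2)s-a^2z\gamma+\zeta\big],\\ Q&=e^{zx}\big[b^2+b(1+a^2)\gamma-bzs+\zeta m\big],\\ fh&=c_0e^{zx}-R',\qquad c_0=2+a^2(2-z^2)+\zeta z .\end{aligned}\tag{13}$$

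By parity, $X_1$ and $Y_1$ are purely imaginary. They are analytic on $\frac12<\mu<1$, and $X_2,Y_2$ are analytic on $\frac34<\mu<1$.

Appendix A reduces $X_1$ to

$$X_1=\frac{2i}{3}qb^2J,\qquad J=\int_0^\infty y\Big(f_1\cos qx+mf_2\frac{\sin qx}{q}\Big)dx,\tag{14}$$

$$\begin{aligned}f_1&=(3b+q^2)y^2-\tfrac12(3b+5q^2)+\gamma\big[6a^2y^2-\tfrac12(1+a^2-q^2)\big],\\ f_2&=2a^2(1+q^2/b)\gamma-a^2(1+6y^2)-2q^2/b .\end{aligned}$$

Appendix B proves that $J>0.1$ at $\mu=\frac23$.

Two further cases can be integrated exactly using $I_n(p)=\int e^{ip\xi}\operatorname{sech}^n\xi\,d\xi$, for which

$$I_1=\pi\operatorname{sech}\frac{\pi p}{2},\qquad I_2=\frac{\pi p}{\sinh(\pi p/2)},\qquad I_{n+2}=\frac{n^2+p^2}{n(n+1)}I_n .$$

An extra factor $\tanh\xi$ multiplies $I_n$ by $ip/n$, and an extra factor $\xi$ acts as $-i\partial_p$.

*The value $\mu=\frac78$.* Here $a=\frac12$. With $S=\operatorname{sech}\frac x2$, $T=\tanh\frac x2$ and $\sigma=S^2$, one has

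$$y=S^3,\qquad s=\tfrac32T,\qquad \gamma=3T^2,\qquad m=\tfrac32T^3.$$

Moving the derivatives off $R$ in (10) gives

$$\begin{aligned}X_r&=\tfrac18\int S^3\big\{QT(66\sigma-27)+\tfrac92R\sigma(49-153\sigma+108\sigma^2)\big\}dx-\delta_{r1}\,q^2c_0\int e^{iqx}my\,dx,\\ Y_r&=\tfrac98\int S^3\big\{QT(3-17\sigma+18\sigma^2)-\tfrac32RT^4(3-19\sigma+22\sigma^2)\big\}dx .\end{aligned}$$

These are finite sums of the $I_n$, at $p=2q=(\sqrt{73}-8)^{1/2}$ for $r=1$ and at $p=\sqrt2$ for $r=2$. Their values are

$$X_1\simeq0.0140\,i,\qquad Y_1\simeq-0.0631\,i,\qquad X_2=\tfrac{243}{4480}I_2(\sqrt2),\qquad Y_2=\tfrac{110079}{582400}I_2(\sqrt2).\tag{15}$$

In particular $X_1\neq Y_1$ and $X_1Y_2-X_2Y_1\ne0$. With rounded coefficients, (11) becomes the positive definite form

$$\operatorname{Im}\omega\simeq10^{-3}\big[0.63\,(\epsilon_1-0.45\,\epsilon_2)^2+3.1\,(\epsilon_1-0.58\,\epsilon_2)^2\big].$$

*The limit $\mu\to1$.* Now let $S=\operatorname{sech}x$ and $T=\tanh x$. Then $y,s,\gamma,m$ tend to $S,\,T,\,xT,\,x-T$, and $q^4+4q^2=1$ in the limit. The integrands are bounded by a polynomial times $e^{-|x|}$, so the limit may be taken inside the integrals.

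Equation (14) gives $X_1$. For $Y_1$, two integrations by parts in (10) give

$$\begin{aligned}Y_1\to\int e^{iqx}\Big\{&x\big[8S^5+(3q^2-6)S^3-2q^2S+iT\big((6q-2\ell)S^3+q^3S\big)\big]\\&+T\big[2q^2S+(10-3q^2)S^3-10S^5\big]+iT^2\big[(2\ell-8q)S^3-q^3S\big]\Big\}dx .\end{aligned}$$

Using $2\ell q=1-q^2$, the terms proportional to $I_1(q)$ cancel in both integrals. What remains is

$$\lim_{\mu\to1}X_1=\lim_{\mu\to1}Y_1=\frac i6(1-q^2)\,I_1'(q)\neq0 .\tag{16}$$

### 3.3 Instability near and away from the Manakov limit

By (15) and (16), the analytic functions $X_1(\mu)$ and $Y_1(\mu)$ are linearly independent. Every interval $I$ therefore contains two values of $\mu$ at which the linear forms $M_1(\epsilon)$ are independent. By (11), for each small $\epsilon\neq0$ the growth rate is positive at one of these two values at least. Being analytic in $\mu$, it has only finitely many zeros in $I$. This proves (ii).

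The determinant $X_1Y_2-X_2Y_1$ is analytic on $(\frac34,1)$ and nonzero at $\mu=\frac78$. Outside its discrete zero set, the quadratic form in (11) is positive definite. This proves (iv).

For (iii), note that $X_1\ne0$ at $\mu=\frac23$, and hence outside a discrete set of $\mu$. By (9), the frequency is real exactly when a localized mode exists.

For real $\Omega$ near $b$, the decaying solutions form a real three-dimensional space. At $\epsilon=0$ and $\Omega=b$, the boundary map from this space to $\mathbb R^4$ has rank two. Its range is annihilated by the Wronskians with $\Psi_0$ and $\operatorname{Im}\Phi_1$, both of which belong to the symmetric class.

A Lyapunov-Schmidt reduction thus leaves two real analytic equations in $(\Omega,\epsilon)$. By the integrations of Sec. 3.1, the first has $\Omega$-derivative $K\neq0$. The second has a linear part proportional to $\operatorname{Im}M_1(\epsilon)\not\equiv0$. Their common zeros project to one analytic curve in the $\epsilon$-plane, and off this curve $\operatorname{Im}\omega>0$. Along the curve, $g_{22}-1$ either vanishes identically or has a zero of finite order. It therefore takes each small nonzero value at most twice, which proves (iii).

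Finally, under the hypotheses of (v), $\operatorname{Im}\omega$ is real analytic on $\mathcal U$. By (ii), or by (iii) in the plane $\mu=\frac23$, it does not vanish identically. Its zero set is thus closed, nowhere dense and of measure zero.

It remains to exclude negative values. Let $\mathcal U_+$ be the interior of the set where $\operatorname{Im}\omega\ge0$; it is nonempty by (i). Consider a limit point of $\mathcal U_+$ in $\mathcal U$ at which $\omega$ is real. It is approached by points with $\operatorname{Im}\omega>0$, so (9) gives $K\le0$ there. Simplicity gives $K\neq0$. Hence $K<0$ nearby, and (9) places the point in $\mathcal U_+$. Thus $\mathcal U_+$ is open and closed in $\mathcal U$, so $\mathcal U_+=\mathcal U$ and (v) follows.

## 4. Discussion and future challenges

We have shown that breaking integrability destabilizes the anti-symmetric DB pair through its own vibration. Near the Manakov limit the stable parameters contain no open set, and at $\mu=\frac23$ they are confined to a curve. This instability is independent of the pitchfork bifurcations of [6–8], whose modes have the opposite parity.

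Two features explain why the effect is easily missed numerically. First, in a finite box the phonon spectrum is discrete, and a simple real frequency can become complex only by colliding with another one. Second, the growth is slow. Along $\epsilon_2=2\epsilon_1$ and for $\mu<\frac34$, Eqs. (11) and (14) give

$$\operatorname{Im}\omega=\frac{2a^2b^3q}{9\mathcal N_1}J^2\epsilon_1^2+O(|\epsilon_1|^3),$$

and the factor multiplying $J^2\epsilon_1^2$ is about $4\times10^{-5}$ at $\mu=\frac23$. The robustness seen in the simulations of [7] is therefore compatible with our results. The pair is long-lived, although it is not linearly stable.

The size of the neighborhoods in (i)–(iv) has not been estimated. The particular value $g_{22}=0.95$ is thus reached only through (v), which holds for almost all parameters and assumes that the mode stays simple. The smooth trajectory of the vibration frequency in Fig. 2 of [7] is consistent with that assumption but does not prove it.

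A global proof of simplicity would be a natural next step. Other open problems are the nonlinear stage of the instability and the corresponding calculation for mass-imbalanced pairs, to which the method of Sec. 3.1 should extend.

## Appendix A. Reduction of the sound amplitude

Put $\tau=W(1+t_2R)+t_1$ and $N=W(m+t_2Q)$. By (10) and (13),

$$X_1=\int\Big\{\partial_{t_1}\partial_{t_2}\frac{N(\ln\tau)'''}{\tau}\Big|_{t_1=t_2=0}+z^2c_0e^{zx}my\Big\}dx .$$

Up to an $x$-derivative,

$$\frac{N(\ln\tau)'''}{\tau}=\frac{2N''\tau'-3N'\tau''+N\tau'''}{6\tau^2}.$$

By (5), the numerator on the right equals $W^2[(1-5a^2)m'+2bs'-2b^2y^2]$ at $t_1=t_2=0$.

Let $\langle P\rangle=\int e^{zx}yP\,dx$, and write $P\equiv P_*$ when $\langle P\rangle=\langle P_*\rangle$. Integration by parts gives $P'+(z-s)P\equiv0$. Define

$$R_n=e^{-zx}y\,(WR)^{(n)},\qquad Q_n=e^{-zx}y\,(WQ)^{(n)}.$$

These are affine in $(m,\gamma,s)$ and obey $R_{n+1}=R_n'+(s+z)R_n$, and likewise for $Q_n$. Also set

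$$s_2=yW''=b+2a^2\gamma,\qquad s_3=yW'''=(1+3a^2)s+2a^2m .$$

Using $3m'R_0\equiv2b\gamma R_0-mR_1$ and $3s'R_0\equiv2s_2R_0-sR_1$, we obtain $3X_1=\langle P\rangle$ with

$$\begin{aligned}P={}&-2sQ_2+3s_2Q_1-s_3Q_0-mR_3+3b\gamma R_2-\big[(3-7a^2)m+6bs\big]R_1\\&+2b^2(2+\gamma-3y^2)R_0+3z^2c_0m .\end{aligned}$$

Expanding with $z^4-4z^2=b^2$ gives $P=P^{(0)}+\zeta P^{(1)}$, where

$$\begin{aligned}P^{(0)}={}&-2a^2z(4-z^2)m^2+2a^2b(b-z^2)m\gamma+a^2bz(7b+12-3z^2)\gamma^2\\&-z\big[10b^2+4a^2(4-z^2)+2a^2b+bz^2\big]ms+b\big[2b(1+2a^2)+(1-3a^2)z^2\big]\gamma s\\&+bz(2z^2-4-11b)s^2+\big[3z^2(2+2a^2-a^2z^2)-b^2(1+a^2+3z^2)\big]m\\&+b^2z(9-7a^2)\gamma-b^2(4a^2+z^2)s-6b^2y^2\big[a^2m+(1+a^2)s-a^2z\gamma\big],\\[4pt]P^{(1)}={}&-4a^2m^2+(3a^2-7-5z^2)ms-10bs^2+2bz\gamma s+12a^2b\gamma^2\\&+b(8b+3z^2)\gamma+z(2z^2-3+7a^2)m-6bzs+4b^2-6b^2y^2 .\end{aligned}$$

The monomials $m^2$ and $\gamma^2$ are removed by (5). Those containing $s$ are removed by

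$$\begin{gathered}s\equiv z,\qquad3sy^2\equiv zy^2,\qquad2ms\equiv zm+b\gamma,\\ 2\gamma s\equiv z\gamma+m+2z,\qquad2s^2\equiv z^2+b+2a^2\gamma .\end{gathered}$$

With $\zeta=\frac z2(4-z^2-b)$, the result is $P\equiv b^2(zf_1+mf_2)$. This is (14).

## Appendix B. Positivity of $J$ at $\mu=2/3$

Here $a^2=\frac23$, $b=\frac13$ and $q^2=\frac{\sqrt{37}}3-2$, so that $q\simeq0.1661$. Let $G(x)$ be the integrand of $J$.

On $x>0$ the functions

$$s,\qquad \frac{\gamma}{s}=\frac{\tanh ax}{a},\qquad \frac{m}{s}=\frac{\tanh ax}{a\tanh x}-1$$

are positive and increasing. Since $(W\gamma)'=W(m+2s)\ge2W'$, we have $\gamma\ge2(1-y)$. Hence $f_1\ge P_1+\gamma P_2$ and $f_2\ge P_3$, where

$$P_1=1.027y^2-0.569,\qquad P_2=4y^2-0.82,\qquad P_3=2.05-2.89y-4y^2 .$$

The closed formulas of Sec. 2.2 give the following values.

| $x$ | $y$ | $s$ | $\gamma/s$ | $m/s$ |
|---|---|---|---|---|
| 1 | 0.8243 | 0.4366 | 0.8244 | 0.0825 |
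| 3/2 | 0.6077 | 0.7973 | 1.0301 | 0.1380 |
| 2 | 0.3695 | 1.1869 | 1.1347 | 0.1771 |

*The interval $[0,1]$.* The partial fraction expansion of $\coth$ gives $m/\gamma=\coth x-a\coth ax\le bx/3$. Thus $m\sin(qx)/q\le\gamma/9$. Using also $y>0.824$, $\cos qx>0.98$ and $f_2\geq-0.84-4y^2$, we find

$$\frac Gy\ge0.98P_1+\gamma\Big(0.98P_2-\frac{0.84+4y^2}{9}\Big)\ge0.448+0.89(1-y).$$

This interval contributes at least $0.44$.

*The interval $[1,9]$.* Here $qx<\pi/2$. Since $dy=-sy\,dx$,

$$G\,dx\ge\sum_{i=1}^3\theta_iP_i(y)\,|dy|,\qquad(\theta_1,\theta_2,\theta_3)=\frac1s\Big(\cos qx,\ \gamma\cos qx,\ \frac{m\sin qx}{q}\Big).$$

The weights $\theta_i$ are nonnegative, and monotonicity bounds them on each subinterval. We multiply the positive part of $P_i$ by the lower bound of its weight and the negative part by the upper bound. Integrating these quadratics in $y$ gives the last column.

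| $x$ | $\theta_1$ | $\theta_2$ | $\theta_3$ | lower bounds for $i=1,2,3$ |
|---|---|---|---|---|
| $[1,\frac32]$ | $[1.21,2.30]$ | $\ge0.79$ | $\le0.21$ | $-0.03,\ 0.21,\ -0.10$ |
| $[\frac32,2]$ | $\le1.26$ | $[0.97,1.14]$ | $[0.20,0.36]$ | $-0.10,\ 0.03,\ -0.04$ |
| $[2,9]$ | $\le0.85$ | $\le1.225$ | $\ge0.34$ | $-0.17,\ -0.29,\ 0.16$ |

The total is at least $-0.33$.

*The tail $x\ge9$.* Here $y\le4e^{-(1+a)x}/(1-a)$, $|f_1|\le3$ and $|mf_2|\le1$. Thus $|G|\le22(3+x)e^{-1.8x}$, and the tail has modulus below $10^{-4}$.

Adding the three contributions gives $J>0.1$.

## References

1. Th. Busch and J. R. Anglin, Phys. Rev. Lett. **87**, 010401 (2001).
2. C. Becker *et al.*, Nature Phys. **4**, 496 (2008).
3. E. A. Ostrovskaya, Yu. S. Kivshar, Z. Chen and M. Segev, Opt. Lett. **24**, 327 (1999).
4. D. Yan *et al.*, Phys. Rev. A **84**, 053630 (2011).
5. A. P. Sheppard and Yu. S. Kivshar, Phys. Rev. E **55**, 4773 (1997).
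6. G. C. Katsimiga, J. Stockhofe, P. G. Kevrekidis and P. Schmelcher, *Dark-bright soliton interactions beyond the integrable limit*, arXiv:1611.04915.
7. G. C. Katsimiga, J. Stockhofe, P. G. Kevrekidis and P. Schmelcher, *Stability and dynamics of dark-bright soliton bound states away from the integrable limit*, arXiv:1703.04721.
8. G. C. Katsimiga, P. G. Kevrekidis, B. Prinari, G. Biondini and P. Schmelcher, *Dark-bright soliton pairs: bifurcations and collisions*, arXiv:1802.06230.
9. S. López-Martínez, arXiv:2508.19216.
10. M. Kowalczyk, J. Mederski and I. Miranda, arXiv:2610.24261.
11. M. Grillakis, Comm. Pure Appl. Math. **43**, 299 (1990).
12. S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).
13. D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).
14. K. Yagasaki and S. Yamazoe, arXiv:2005.10317.
15. M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).
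16. D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008).
17. W. Oevel, Physica A **195**, 533 (1993); H. Aratyn, E. Nissimov and S. Pacheva, arXiv:solv-int/9701017 and arXiv:solv-int/9712012.
18. T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998).
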